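\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{remark}
\newtheorem*{rema}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\bgamma}{\bar\gamma}
\newcommand{\bdelta}{\bar\delta}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the intersection theorem\\ for additive perfect codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rif\`a, Solov'eva and Villanueva determined all abelian group structures, and
all cardinalities, that occur for the intersection of two additive perfect
codes, extended or not. Their proof is an induction on the length whose initial
cases are settled by search. We give a direct proof, for all lengths and all
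parameters, which needs no search.

The dual of the intersection is isomorphic to the group generated by the columns
of the two stacked parity-check matrices. We prescribe this group by inserting
one or two short cycles into a suitable matching of the columns. The single
exceptional type is excluded by a sum modulo four.
\end{abstract}

\section{Introduction and basic definitions}

A binary code $C\subseteq\Z_2^n$ is \emph{perfect} if the Hamming balls of
radius one around its codewords partition $\Z_2^n$. Then $n=2^t-1$, and appending
a parity bit gives an \emph{extended perfect} code of length $2^t$. The
\emph{intersection number} of two codes is $\eta(C_1,C_2)=|C_1\cap C_2|$.

Etzion and Vardy \cite{EV} showed that the intersection numbers of Hamming codes
of length $n=2^t-1$, $t\ge3$, are the numbers $2^{n-l}$ with $t\le l\le 2t$.
Rif\`a, Solov'eva and Villanueva \cite{RSV} solved the problem for additive
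perfect codes, and found the possible group structures of the intersection as
well. They later treated additive Hadamard codes \cite{RSV2}. The existence
proofs in \cite{RSV} use seven construction lemmas, several inductions, the
theorem of Etzion and Vardy, and searches at binary lengths $8$, $16$ and $32$.
Not all results of these searches are printed, and the nonexistence of one type
also rests on an exhaustive search. The proof below uses none of these
ingredients. Apart from the standard duality of finite abelian groups, it needs
only K\"onig's theorem \cite{Ko} that a regular bipartite graph of positive
degree has a perfect matching.

Several of our starting points come from earlier work. Stacking the two
parity-check matrices goes back to \cite{EV}, and exchanging a few columns to
enlarge the row span is the basic move of \cite{RSV}. The description of the dual
codes as groups of affine functions is due to Krotov and Villanueva \cite{KV}.
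In the binary case, the vectors $(x,\tau(x))$ attached to a permutation $\tau$
appear together with intersections of Hamming codes in \cite{MS}. Subdirect
products are classical, going back to Goursat. The main new step is
Lemma~\ref{bijection}.

The rest of this section fixes the notation and the codes.
Section~\ref{general} contains the bounds and the passage from rows to columns.
Section~\ref{quaternary} deals with the codes without binary coordinates, and
Section~\ref{mixed} with all the others. In the numbering of the arXiv version of
\cite{RSV}, our Theorem~\ref{thQ} is Theorems 6 and 7, our Theorem~\ref{thM} is
Theorems 8, 9 and 12, and our two corollaries give Theorems 4, 5, 10 and 11.

\subsection{Additive codes and duality}

By a \emph{group} we mean a finite abelian group $K$ with $4K=0$. We put
$K[2]=\{x\in K:2x=0\}$. If $K\cong\Z_2^\gamma\times\Z_4^\delta$, we write
\[
\delta(K)=\delta=\dim 2K,\qquad \rho(K)=\gamma+\delta=\dim K[2]=\dim K/2K,
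\]
all dimensions being over $\Z_2$. Neither number increases on passing to a
subgroup or a quotient. A set which generates $K$ modulo $2K$ generates $K$.

An \emph{additive code} is a subgroup $\C$ of $\Z_2^\alpha\times\Z_4^\beta$. It
has \emph{type} $(\alpha,\beta;\gamma,\delta;\kappa)$ if
$\C\cong\Z_2^\gamma\times\Z_4^\delta$ and the restriction of $\C[2]$ to the binary
coordinates has dimension $\kappa$. We omit $\kappa$ when it is not needed. The
dual $\C^\perp$ is taken with respect to the $\Z_4$-valued product
$2\sum_{i\le\alpha}u_iv_i+\sum_{i>\alpha}u_iv_i$, and its type is called the
\emph{dual type} of $\C$. The type and the dual type determine each other, and
\begin{equation}\label{dual}
|\C|\,|\C^\perp|=2^{\alpha+2\beta},\qquad
(\C_1\cap\C_2)^\perp=\C_1^\perp+\C_2^\perp
\end{equation}
(see \cite{BFPRV}). So the problem is to find the types of the sums
$\C_1^\perp+\C_2^\perp$. In dual codes we write the binary entries $0,1$ as
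$0,2$. All parity-check matrices then become matrices over $\Z_4$.

\subsection{Additive perfect codes}\label{codes}

An additive code is called (extended) perfect if its binary image under the Gray
map is. Put $G(s,d)=\Z_4^d\times(2\Z_4)^s$.

\medskip\noindent\emph{Codes with $\alpha=0$.} Let $\gamma+2\delta=t+1$ and
$\delta\ge1$. The matrix with columns $(1,x)$, $x\in G(\gamma,\delta-1)$, is a
parity-check matrix of an extended perfect code of dual type
$(0,2^{t-1};\gamma,\delta)$. It is called a \emph{quaternary linear perfect code}.

\medskip\noindent\emph{Codes with $\alpha\ne0$.} Let $s+2d=t$, $r=s+d$,
$G=G(s,d)$ and $V=G[2]$. Let $X=V\setminus\{0\}$, and let $Y$ consist of the
elements of $G\setminus V$ whose first odd entry is $1$. Thus $Y$ contains one
element of each pair $\pm y$ of elements of order four. The matrix with binary
columns $X$ and quaternary columns $Y$ is a parity-check matrix of a perfect code
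of dual type $(2^r-1,2^{t-1}-2^{r-1};s,d;s)$. Adjoining first a zero binary
column and then the row $(2,\dots,2)$ gives the extended code, of dual type
$(2^r,2^{t-1}-2^{r-1};s+1,d;s+1)$.

\medskip
Up to the order of rows and columns, these are the matrices of \cite{RSV}. By
\cite{BR,Kr}, they give all additive perfect and extended perfect codes, up to
permutations of the coordinates and changes of sign. \emph{Throughout, the codes
considered are those obtained from the above by permuting coordinates}, binary
ones among themselves and quaternary ones among themselves. This is the setting
in which \cite{RSV} works: its constructions and searches range over
permutations, and for $\alpha=0$ it takes the all-ones vector to lie in the dual.
The remark at the end of Section~\ref{mixed} shows that the convention matters.

\section{Intersection of additive codes}\label{general}

\begin{prop}\label{bounds}
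Let $H_1,H_2$ be additive codes of types
$(\alpha,\beta;\gamma_i,\delta_i;\kappa_i)$, let $S=H_1+H_2$ have type
$(\alpha,\beta;\gamma,\delta;\kappa)$, and put $\rho_i=\gamma_i+\delta_i$. Then,
for $i=1,2$,
\[
\delta_i\le\delta\le\delta_1+\delta_2,\qquad
\rho_i\le\gamma+\delta\le\rho_1+\rho_2,\qquad
\kappa_i\le\kappa\le\gamma .
\]
If some $w\in H_1\cap H_2$ lies in neither $2H_1$ nor $2H_2$, then
$\gamma+\delta\le\rho_1+\rho_2-1$. If $w$ has order four, then also
$\delta\le\delta_1+\delta_2-1$.
\end{prop}

\begin{proof}
The group $S$ contains $H_i$ and is a quotient of $H_1\times H_2$. This gives all
the displayed inequalities except $\kappa\le\gamma$, which holds because $2S$
vanishes on the binary coordinates and $\dim S[2]/2S=\gamma$. The word $w$ belongs
to a generating set of $H_i$ of size $\rho_i$, for both $i$. If it has order
four, then $2w$ is a nonzero element of $2H_1\cap2H_2$.
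\end{proof}

\begin{lemm}\label{columns}
Let the rows of a matrix over $\Z_4$ generate the additive code $S$, let its
columns generate the group $K$, and let its binary columns generate $K_X$. Then
$S\cong K$, and the parameter $\kappa$ of $S$ equals $\dim(K_X+2K)/2K$.
\end{lemm}

\begin{proof}
Characters extend from a subgroup to the whole group, so every homomorphism
$K\to\Z_4$ is a linear combination of the coordinate functions. Hence evaluation
at the columns is an isomorphism from $\Hom(K,\Z_4)\cong K$ onto $S$. It
identifies $S[2]$ with the space of linear forms on $K/2K$. Restricting to the
binary coordinates amounts to restricting these forms to $(K_X+2K)/2K$.
\end{proof}

For an element $x_0$ of a group and distinct nonzero elements $u_1,\dots,u_k$, we
denote by $[x_0;u_1,\dots,u_k]$ the cyclic permutation
\[
\sigma:\ x_0\mapsto x_0+u_1\mapsto\dots\mapsto x_0+u_k\mapsto x_0 ,
\]
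which fixes all other points. It moves at most $k+1$ points, and \emph{its
displacements $\sigma(x)-x$ generate $\langle u_1,\dots,u_k\rangle$}.

\section{Intersection of quaternary linear perfect codes}\label{quaternary}

A subgroup of $A_1\times A_2$ is \emph{subdirect} if it projects onto both
factors. For a bijection $\varphi:A_1\to A_2$, let $K(\varphi)$ be the subgroup
generated by the differences of the points $(x,\varphi(x))$ of its graph. It is
subdirect. We show that subdirect subgroups exist with all the expected types,
and that each of them is some $K(\varphi)$.

\begin{lemm}\label{types}
Let $A_1,A_2,K$ be groups such that, for $i=1,2$,
\[
\delta(A_i)\le\delta(K)\le\delta(A_1)+\delta(A_2),\qquad
\rho(A_i)\le\rho(K)\le\rho(A_1)+\rho(A_2).
\]
Then $K$ is isomorphic to a subdirect subgroup of $A_1\times A_2$.
\end{lemm}

\begin{proof}
It suffices to write $K=B_1+B_2$ with $B_i\cong A_i$. Indeed, restriction then
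embeds $\Hom(K,\Z_4)\cong K$ as a subdirect subgroup of
$\Hom(B_1,\Z_4)\times\Hom(B_2,\Z_4)\cong A_1\times A_2$.

Let $A_i\cong\Z_2^{\gamma_i}\times\Z_4^{d_i}$. Take a basis of $K$ consisting of
$e_1,\dots,e_d$ of order four and $f_1,\dots,f_g$ of order two. Make one list of
the first $d_1$ elements $e_i$, and another of the last $d_2$. The lists cover all
the $e_i$ and share $p=d_1+d_2-d$ of them. By hypothesis
$g\le\gamma_1+\gamma_2+p$. So we can use up the $f_j$ by appending at most
$\gamma_1$ of them to the first list, appending at most $\gamma_2$ to the second,
and adding each remaining one to a different shared $e_i$ in the second list.

Together the two lists now generate $K$, and list $i$ generates a subgroup
$\Z_2^{g_i}\times\Z_4^{d_i}$ with $g_i\le\gamma_i$. As
$\dim K[2]\ge\gamma_i+d_i$, we can adjoin elements of order two to this subgroup
until it is isomorphic to $A_i$.
\end{proof}

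\begin{lemm}\label{bijection}
If $|A_1|=|A_2|=2^m\ge8$, then every subdirect subgroup $K$ of $A_1\times A_2$
equals $K(\varphi)$ for some bijection $\varphi:A_1\to A_2$.
\end{lemm}

\begin{proof}
By symmetry, assume $\rho(A_2)\le\rho(A_1)$. Let $L$ be a minimal subdirect
subgroup contained in $K$. As a set of pairs, $L$ is a regular bipartite graph
between $A_1$ and $A_2$. By K\"onig's theorem it contains the graph $\Gamma$ of a
bijection $\psi$. Let $n_1,\dots,n_k$ be a basis of $N=\{y:(0,y)\in K\}$, so that
$k\le m$. Since $L$ projects onto $A_1$, we have $K=L+(0\times N)$. Put
\[
\sigma=[0;n_1,\dots,n_k],\qquad \varphi=\sigma\circ\psi .
\]
Let $\Gamma'$ be the set of points common to the graphs of $\psi$ and $\varphi$.
It omits at most $k+1$ points of $\Gamma$.

\emph{The differences of the points of $\Gamma'$ generate $L$.} Otherwise
$\Gamma'$ lies in a coset of a subgroup $M$ of index two in $L$. By minimality,
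$M$ does not project onto one of the $A_i$, so it is the preimage in $L$ of a
subgroup of index two of that $A_i$. Since $\psi$ is a bijection, each coset of
$M$ contains exactly half of $\Gamma$. Hence $2^{m-1}\le k+1\le m+1$, which forces
$m=k=3$. In that case $A_1\cong A_2=N\cong\Z_2^3$ and $K=A_1\times A_2$, so we may
identify $A_1$ with $A_2$ and choose $L$ to be the diagonal from the start. Then
$\Gamma'$ consists of the points $(x,x)$ with $x=n_1+n_2+n_3$ or $x=n_i+n_j$,
$i\ne j$, and their differences do generate $L$.

Thus $K(\varphi)\supseteq L\supseteq\Gamma'\ne\emptyset$, and so $K(\varphi)$ is
generated by $L$ and the graph of $\varphi$. Modulo $L$, the point
$(x,\varphi(x))$ equals $(0,\sigma(y)-y)$, where $y=\psi(x)$. Therefore
$K(\varphi)=L+(0\times N)=K$.
\end{proof}

\begin{theo}\label{thQ}
Let $t\ge4$, $\beta=2^{t-1}$, and $\gamma_i+2\delta_i=t+1$ with $\gamma_i\ge0$,
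$\delta_i\ge1$ for $i=1,2$. There are quaternary linear perfect codes $\C_i$ of
dual types $(0,\beta;\gamma_i,\delta_i)$ such that $\C_1\cap\C_2$ has dual type
$(0,\beta;\gamma,\delta)$ if and only if
\begin{gather*}
\max(\delta_1,\delta_2)\le\delta\le\delta_1+\delta_2-1,\\
\max(\delta,\gamma_1+\delta_1,\gamma_2+\delta_2)\le\gamma+\delta\le
\gamma_1+\gamma_2+\delta_1+\delta_2-1 .
\end{gather*}
\end{theo}

\begin{proof}
Necessity is Proposition~\ref{bounds} with $w=(1,\dots,1)$.

Put $A_i=G(\gamma_i,\delta_i-1)$. A pair of codes is given by a bijection
$\varphi:A_1\to A_2$, the column $(1,\varphi(x))$ of the second matrix being
placed under the column $(1,x)$ of the first. With the repeated row of ones
deleted, the stacked matrix has columns $(1,x,\varphi(x))$. These generate
$\langle(1,0,\varphi(0))\rangle\oplus(0\times K(\varphi))$, so
Lemma~\ref{columns} gives
\begin{equation}\label{sumQ}
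\C_1^\perp+\C_2^\perp\cong\Z_4\times K(\varphi).
\end{equation}
The stated inequalities say that $K=\Z_2^\gamma\times\Z_4^{\delta-1}$ satisfies
the hypotheses of Lemma~\ref{types}. By Lemma~\ref{bijection}, $K\cong K(\varphi)$
for some $\varphi$.
\end{proof}

\begin{coro}
For $t\ge3$, the intersection numbers of quaternary linear perfect codes of length
$\beta=2^{t-1}$ are exactly the numbers $2^{2\beta-l}$ with $t+1\le l\le2t$.
\end{coro}

\begin{proof}
By (\ref{dual}) and (\ref{sumQ}), $2^l=4|K(\varphi)|$, and
$2^{t-1}\le|K(\varphi)|\le2^{2t-2}$. For $t\ge4$, all values occur in
Theorem~\ref{thQ} with $\delta_1=\delta_2=1$. For $t=3$, the maps sending
$0,1,2,3\in\Z_4$ to $0,1,2,3$, to $00,20,02,22$ and to $1,0,2,3$ give
$|K(\varphi)|=4$, $8$ and $16$, respectively.
\end{proof}

\section{Intersection of additive perfect codes with $\alpha\ne0$}\label{mixed}

We keep the notation $s,d,r,G,V,X,Y$ of Subsection~\ref{codes}. Let
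$e_1,\dots,e_d,\allowbreak f_1,\dots,f_s$ be the standard basis of $G$, the $e_i$
having order four. A pair of non-extended codes is given by a permutation $\pi$ of
$X\cup Y$ which preserves $X$ and $Y$. The sum $S_\pi$ of their duals is generated
by the rows of the matrix with columns $(x,\pi(x))$. Its type is easy to find when
$\pi$ agrees with an automorphism of $G$ on enough points.

\begin{lemm}\label{agree}
Let $\theta$ be an automorphism of $G$ and $F=\{x\in X\cup Y:\pi(x)=\theta(x)\}$.
Suppose that
\begin{itemize}
\item[(i)] $F\cap X$ generates $V$ modulo $2G$, and
\item[(ii)] $F\cap Y$ generates $G$ modulo $V$.
\end{itemize}
Let $N$ and $N_X$ be generated by the elements $\pi(x)-\theta(x)$ with
$x\in X\cup Y$ and with $x\in X$, respectively. Then $S_\pi\cong G\times N$, and
$S_\pi$ has $\kappa=s+\dim(N_X+2N)/2N$.
\end{lemm}

\begin{proof}
The automorphism $(x,y)\mapsto(x,y-\theta(x))$ of $G\times G$ turns the columns
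into $(x,\pi(x)-\theta(x))$. By (i) and (ii), $F$ generates $G$, so the new
columns generate $K=G\times N$. By (i), $K_X+2K=V\times(N_X+2N)$. Now apply
Lemma~\ref{columns}, noting that $\dim V/2G=s$.
\end{proof}

We treat the non-extended codes ($\eps=0$) and the extended codes ($\eps=1$)
together. Their dual type is $(\alpha,\beta;\bgamma,\bdelta)$, where
$\bgamma=s+\eps$ and $\bdelta=d$.

\begin{theo}\label{thM}
Let $t\ge4$. There are two additive perfect $(\eps=0)$ or extended perfect
$(\eps=1)$ codes of dual type $(\alpha,\beta;\bgamma,\bdelta)$, $\alpha\ne0$, whose
intersection has dual type $(\alpha,\beta;\gamma,\delta;\kappa)$ if and only if the
following conditions hold:
\begin{itemize}
\item[(1)] $\bdelta\le\delta\le2\bdelta$ and
$\bgamma\le\kappa\le\gamma\le2\bgamma+2\bdelta-\delta-\eps$;
\item[(2)] $\kappa=\gamma$ if $\bdelta=0$, and $\delta=1$ if $\bdelta=1$;
\item[(3)] the dual type of the intersection is not
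$(7+\eps,4;5+\eps,1;2+\eps)$.
\end{itemize}
\end{theo}

\noindent(For $\eps=0$, the condition $\kappa=\gamma$ in the purely binary case is
left implicit in \cite{RSV}.)

\begin{proof}
\emph{Necessity.} Let $S$ be the sum of the two duals. Condition (1) is
Proposition~\ref{bounds}, with $w=(2,\dots,2)$ when $\eps=1$. If $\bdelta=0$, all
coordinates are binary, so $\kappa=\gamma$. If $\bdelta=1$, then $2S$ is generated
by the single word $(0,\dots,0\,|\,2,\dots,2)$, so $\delta=1$.

Suppose that $S$ has the type in (3). The words of $S[2]$ which vanish on the
binary coordinates form a space of dimension $\gamma+\delta-\kappa=4=\beta$. Hence
$(0,\dots,0\,|\,2,0,0,0)\in S$. But here $(s,d)=(2,1)$, and up to order the
quaternary part of each parity-check row is $1111$, $0022$ or $2222$. So the
quaternary entries of every word of $S$ sum to $0$ in $\Z_4$, a contradiction.

\medskip\noindent\emph{Sufficiency.} We may assume $\eps=0$. Indeed, if we extend
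both codes and keep the new coordinate in place, $S_\pi$ is replaced by
$S_\pi\oplus\langle(2,\dots,2)\rangle$. Since $S_\pi$ vanishes on the new
coordinate, this raises $\gamma$ and $\kappa$ by one.

Put $a=\delta-\bdelta$, $b=\gamma-\kappa$ and $c=\kappa-\bgamma$. Conditions
(1) and (2) become
\begin{equation}\label{abc}
\begin{gathered}
a,b,c\ge0,\qquad a\le d,\qquad a+b+c\le r,\\
a=0\ \text{ if } d\le1,\qquad b=0\ \text{ if } d=0,
\end{gathered}
\end{equation}
and (3) excludes $(s,d,b)=(2,1,3)$. By Lemma~\ref{agree}, it is enough to find
$\pi$ and $\theta$ satisfying (i), (ii) and
\begin{equation}\label{goal}
N\cong\Z_2^{b+c}\times\Z_4^a,\qquad \dim(N_X+2N)/2N=c .
\end{equation}

\medskip\noindent\emph{Case 1: $b<r$.} Take $\theta=\mathrm{id}$. If $d\ge1$, let
$u_1,\dots,u_{a+b}$ consist of the first $a$ elements of the list
$e_2-e_1,e_2,e_3,\dots,e_d$ and of any $b$ of the $r-\max(a,1)$ elements
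\[
2e_i\quad(\max(a,1)<i\le d),\qquad f_1,\dots,f_s .
\]
They generate a subgroup $U\cong\Z_2^b\times\Z_4^a$, and $e_1$ and all the
$e_1+u_i$ lie in $Y$. If $d=0$, put $U=0$. Since $a+b+c\le r$, there are
$v_1,\dots,v_c\in V$ which are linearly independent modulo $U[2]$. Since
$2^r-1>r$, there is a point $x_0\in X$ different from all the $v_j$. Let
\[
\pi=[x_0;v_1,\dots,v_c]\ \text{ on }X,\qquad
\pi=[e_1;u_1,\dots,u_{a+b}]\ \text{ on }Y\quad(\text{if }d\ge1).
\]
Then $N_X=\langle v_1,\dots,v_c\rangle$ and $N=U\oplus N_X$, so (\ref{goal}) holds.

Condition (i) is trivial if $s=0$, since then $V=2G$. If $s>0$, then $2r=t+s$
gives $r\ge3$. So the complement of any hyperplane of $V$ contains four distinct
points with sum zero. They are not all moved by $\pi$, because the points of the
cycle on $X$ are affinely independent. Hence $F\cap X$ lies in no hyperplane, and
it generates $V$.

Condition (ii) is trivial if $d=0$. Otherwise $a+b\le t-2$, because $r\le t-2$ for
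$d\ge2$, while $a=0$ and $b<r=t-1$ for $d=1$. So $\pi$ moves at most $t-1<2^{t-2}$
points of $Y$. But a subgroup of index two in $G$ which contains $V$ misses exactly
$2^{t-2}$ points of $Y$, so it cannot contain $F\cap Y$.

\medskip\noindent\emph{Case 2: $b=r$.} Now $a=c=0$, and either $d\ge2$, or $d=1$
and $s\ge3$. We need $N=V$ and $N_X=0$. The displacements of the cycle
\[
\sigma=[e_1;2e_2,\dots,2e_d,f_1,\dots,f_s]
\]
on $Y$ generate the hyperplane $W=\{v\in V:\text{the first entry of $v$ is }0\}$.
We obtain the missing direction from an automorphism which does not preserve $Y$,
namely
\[
\theta(x_1,x_2,x_3,\dots)=
\begin{cases}
(x_2,x_1,x_3,\dots)&\text{if }d\ge2,\\
(x_1+x_2,x_2,x_3,\dots)&\text{if }d=1 .
\end{cases}
\]
Let $Y^-=\{y\in Y:\theta(y)\notin Y\}$. Put $\pi=\theta$ on $X$. For $y\in Y$, put
$\pi(y)=\pm\theta(\sigma(y))$, with the minus sign exactly when $\sigma(y)\in Y^-$.
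This permutes $Y$, since $\theta(Y)$, like $Y$, contains one element of each pair
$\pm y$. Clearly (i) holds and $N_X=0$. The group $N'=\theta^{-1}(N)$ is generated
by the elements $\pm\sigma(y)-y$, which all lie in $V$. It remains to check (ii)
and $N'=V$.

If $d\ge2$, then $Y^-$ consists of the points beginning with $(1,3)$. The cycle
avoids $Y^-$, so $W\subseteq N'$. The point $e_1+3e_2\in Y^-$ contributes
$2e_1+2e_2\notin W$, so $N'=V$. The points $e_1+e_2,e_2,\dots,e_d$ lie neither on
the cycle nor in $Y^-$. Hence they lie in $F$, which gives (ii).

If $d=1$, then $Y^-$ consists of the points beginning with $(1,2)$. The point
$e_1+f_1+f_2\in Y^-$ is off the cycle and contributes $2e_1$. Modulo $2e_1$ the
signs have no effect, so the cycle contributes $W$, and $N'=V$. Finally
$e_1+f_2+f_3\in F$, which gives (ii).
\end{proof}

\begin{coro}
For $t\ge3$, the intersection numbers of the codes of dual type
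$(\alpha,\beta;\bgamma,\bdelta)$, $\alpha\ne0$, are exactly the numbers
$2^{\alpha+2\beta-t-\eps-j}$, where $0\le j\le t$ if $\bdelta\ne1$, and
$0\le j\le t-1$ if $\bdelta=1$.
\end{coro}

\begin{proof}
By (\ref{dual}), $j=2a+b+c$. The bounds follow from (\ref{abc}), whose necessity
was proved without using $t\ge4$. For $t\ge4$, each $j$ is attained with $b=0$,
$a=\max(0,j-r)$ and $c=j-2a$. For $t=3$ and $d=0$, Case 1 still applies, as $r=3$.
For $t=3$ and $d=1$, the set $Y$ generates $G$. Let $\pi$ fix $Y$ pointwise and act
on $X$ as the identity, a transposition or a $3$-cycle. The columns $(x,\pi(x)-x)$
then generate $G\times N$ with $|N|=1$, $2$ or $4$, giving $j=0,1,2$.
\end{proof}

\begin{rema}
If changes of sign are allowed, conditions (1) and (2) remain necessary, with the
same proof, but the exception (3) disappears. To see this, take Case 1 with
$(s,d)=(2,1)$ and $(a,b,c)=(0,2,0)$, where both matrices have the same row of order
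four. Changing the sign of one quaternary coordinate of the second code adjoins
$(0,\dots,0\,|\,2,0,0,0)$ to the sum of the duals, and raises $b$ to $3$. Likewise,
for $\alpha=0$ and $\delta_1=\delta_2=1$, all words of the sum have coordinate sum
zero, and one change of sign adjoins $(2,0,\dots,0)$. Applied to a pair with
$\gamma=2t-2$, this breaks the upper bound of Theorem~\ref{thQ}. So the statements
of \cite{RSV} must be read with the convention of Subsection~\ref{codes}.
\end{rema}

\section{Conclusions}

The intersection problem for additive perfect codes reduces to a question about the
group generated by the graph of a bijection. For $\alpha=0$ this group can be any
subdirect subgroup of the product of the two column groups, and the bounds of
\cite{RSV} describe exactly the types of such subgroups. For $\alpha\ne0$, one
cycle on the binary coordinates and one on the quaternary coordinates realize all
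admissible types but at most one for each code. An automorphism supplies that type,
except at binary lengths $15$ and $16$ with $\bdelta=1$, where a sum modulo four
rules it out.

\end{document}
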